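\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Driven Synchronization of Coupled Chaotic Maps on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give rigorous results on the formation of driven clusters of coupled
logistic maps, with no restriction to complete bipartite networks or to
infinitesimal perturbations. First, for linear coupling there is a critical
coupling strength below one, the same for all undirected networks, above which
every orbit converges to period one or two. A single eigenvalue of the network
decides whether almost every orbit forms two driven clusters. A second
eigenvalue gives a condition for these clusters to be ideal. Secondly, for
nonlinear coupling of the maps $4x(1-x)$, the bipartite synchronized state is
asymptotically stable at all sufficiently strong couplings if and only if the
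second largest eigenvalue of the normalized adjacency matrix is below $1/2$.
The smallest degree that permits this on large regular networks is fifteen.
\end{abstract}

\maketitle

\section{Introduction}

Interacting chaotic units often divide into groups that move together.
Such clusters arise in models of neurons, lasers and ecological populations,
and a basic problem is to predict them from the couplings \cite{book}.

Jalan and Amritkar found two kinds of clusters in coupled map networks
\cite{JA}. In self-organized clusters most couplings join nodes of the same
cluster, and in driven clusters most couplings join different clusters.
For strong linear coupling on sparse networks, their simulations lead from
random initial conditions to two driven clusters in antiphase.
The supporting analysis treats complete bipartite networks. It shows that the
bipartite synchronized state is linearly stable above some coupling
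$\epsilon_b<1$ \cite{AJ,JAH}. Ref.~\cite{JAH} also uses squared differences of
nodes as Lyapunov functions, which works when the nodes have the same neighbours.

Later work has mainly taken two directions. One is linear stability analysis,
extended to general bipartite networks \cite{SO} and to general cluster
patterns \cite{Pecora}. It needs Lyapunov exponents along the cluster
trajectory, usually computed numerically, and does not determine the fate of a
typical initial condition. The other is contraction or Lyapunov function
analysis \cite{JJ,Amin,LW,SJ}, which needs a small network, common neighbours
or a large spectral gap. Convergence to period one or two is also classical for
symmetric neural networks \cite{Goles,MW}, but the response of a node is
monotone there. We know of no earlier proof that chaotic maps form driven
clusters from typical initial conditions on general sparse networks.

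Here we give such a proof for strong linear coupling, uniformly in the size,
degrees and spectral gap of the network. For nonlinear coupling of the maps
$4x(1-x)$ we determine exactly which bipartite networks have a critical coupling
$\epsilon_b<1$, with asymptotic stability in place of linear stability.

\section{Coupled maps on networks}

Take a connected undirected network with $N\ge2$ nodes, $N_c$ couplings,
adjacency matrix $C$ and degrees $k_i$. The model is \cite{JA,JAH}
\begin{equation}
x_i(t+1)=(1-\epsilon)f(x_i(t))+\frac{\epsilon}{k_i}\sum_j C_{ij}\,g(x_j(t)),
\qquad f(x)=\mu x(1-x),
\label{model}
\end{equation}
on the cube $[0,1]^N$, with $3<\mu\le4$ and $0<\epsilon<1$. The coupling is
called linear if $g(x)=x$ and nonlinear if $g=f$. We put
\[
\eta=1-\epsilon,\qquad \theta=(\mu-3)\eta/\epsilon,\qquad P_{ij}=C_{ij}/k_i .
\]
The matrix $P$ is self-adjoint and has norm one for the inner product
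$(u,v)=\sum_i k_iu_iv_i$. It preserves $\sum_ik_iu_i$, and
\begin{equation}
(u,(1\pm P)v)=\sum_{\{i,j\}}(u_i\pm u_j)(v_i\pm v_j),
\label{form}
\end{equation}
where the sum runs over couplings. Let $\nu_1\le\nu_2\le\dots$ be the
eigenvalues of $1+P$. They are nonnegative, and $\nu_1=0$ exactly for
bipartite networks, in which case $\nu_2>0$.

As in Ref.~\cite{JA}, two nodes are phase synchronized if their local minima
occur at the same times. Suppose an orbit converges to a period two orbit
$\bar x_i+(-1)^tb_i/\mu$ with $b\neq0$. Then the nodes with $b_i>0$ and those
with $b_i<0$ eventually form two phase synchronized clusters in antiphase.
Nodes with $b_i=0$, if there are any, come to rest.

\section{General properties of driven synchronization}

We state the results here and prove them in
Secs.~\ref{global}--\ref{nonlin}. ``Almost every'' refers to Lebesgue measure
on the initial conditions.

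\subsection{Linear coupling}

There is a constant $\epsilon_0<1$, {\it independent of the network and of}
$\mu$, for which the following statements hold.

\noindent(a) {\it Global convergence}: For $\epsilon>\epsilon_0$ every orbit
converges to a fixed point or to an orbit of period two.

\noindent(b) {\it Onset of clusters}: Let $\epsilon>\epsilon_0$. If
$\nu_1\ge\theta$, every orbit except $x\equiv0$ converges to the uniform state
$x^*=1-1/\mu$. If $\nu_1<\theta$, almost every orbit converges to an orbit of
minimal period two. Every bipartite network belongs to the second case.

\noindent(c) {\it Driven character}: For any $\epsilon>1/2$, every orbit of
minimal period two has three properties.
\begin{enumerate}
\item Each oscillating node is in antiphase with the mean of its neighbours,
with $(Pb)_i/b_i<-(1-\theta)<0$.
\item If the coupling $\{i,j\}$ is given the weight $b_i^2+b_j^2$, the
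intra-cluster couplings carry less than a fraction $\theta$ of the total weight.
\item On a tree of any size, less than a fraction $\sqrt{2\theta/(1-\theta)}$
of the couplings between oscillating nodes are intra-cluster couplings.
\end{enumerate}

\noindent(d) {\it Ideal driven clusters}: Let the network be bipartite, with
$\epsilon>\epsilon_0$ and $\nu_2\ge\theta$. For almost every orbit each side
of the network becomes exactly synchronized, and the two sides alternate in
antiphase between the values
\begin{equation}
x_\pm=\frac{\mu+1\pm\sqrt{(\mu-3)(\mu+1)}}{2\mu}.
\label{ideal}
\end{equation}

Since $\theta\to0$ as $\epsilon\to1$, statement (d) applies to any given
bipartite network, and so to any tree, above some coupling less than one.

\subsection{Nonlinear coupling}

Let $\mu=4$ and $g=f$, and let the network be bipartite with $N\ge3$.
The states that are constant on each side form an invariant two dimensional
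manifold $M$. Let $\sigma=1-\nu_2$ be the second largest eigenvalue of $P$.
Complete bipartite networks have $\sigma=0$.

\noindent(e) {\it Stability of the driven state}: The manifold $M$ is
asymptotically stable in $[0,1]^N$, and attracts all nearby orbits
exponentially, if
\begin{equation}
\epsilon>\frac{3}{4(1-\sigma^2)}.
\label{crit}
\end{equation}
It is not Lyapunov stable if $\epsilon<1/[2(1-\sigma)]$. Hence there is an
$\epsilon_b<1$ such that $M$ is asymptotically stable for all
$\epsilon_b<\epsilon<1$ if and only if $\sigma<1/2$.

\section{Global analysis for linear coupling}
\label{global}

In the variables $y=\mu(x-1/2)$ the evolution is
\begin{equation}
y_{t+1}=\eta\,(c-y_t^2)+\epsilon Py_t,\qquad
c=\alpha(1+\alpha),\qquad \alpha=\mu/2-1,
\label{y}
\end{equation}
with $|y|\le1+\alpha\le2$. In this section subscripts denote time, and products
and functions of vectors are taken node by node. Define
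\begin{gather*}
d_t=y_{t+1}-y_{t-1},\qquad s_t=y_{t+1}+y_{t-1},\qquad e_t=d_{t+1}-d_{t-1},\\
A_t=\tfrac12(y_t+y_{t+1}),\qquad B_t=\tfrac12(y_t-y_{t+1}),
\end{gather*}
so that $|d_t|,|s_t|\le4$. We write
\[
\langle u\rangle=\sum_{t=2}^{T}\sum_ik_i\,(u_t)_i,\qquad S=\langle d^2\rangle .
\]
The symbol $O(1)$ denotes a quantity bounded as $T\to\infty$; its bound may
depend on the network and on the parameters. A shift in time changes any of our
sums by $O(1)$. The constants $K_0,K_1,\delta_0,\delta,\delta'$ below are
absolute.

Our aim is to show that $S=O(1)$. We first derive sum rules that would give
this if $A_t$ stayed in an interval of length less than one. We then show that
excursions from such an interval contribute too little to matter.
The first step adapts the combination of an energy with squared velocities
known for circuits and activator--inhibitor systems \cite{BM}. The second is a
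time-summed version of the method of convex invariant regions \cite{CCS}.

\subsection{Sum rules}

Equation~(\ref{y}) gives
\begin{align}
\epsilon Pd_t&=d_{t+1}+\eta s_td_t, \label{Pd}\\
\epsilon Ps_t&=d_{t+1}+2y_t-2\eta c+\eta\,(y_{t+1}^2+y_{t-1}^2). \label{Ps}
\end{align}
Square Eq.~(\ref{Pd}), sum, use $\|P\|=1$ and drop the term $\eta^2s^2d^2$.
Division by $\eta$ gives
\begin{equation}
(2-\eta)S+2\langle s_td_td_{t+1}\rangle\le O(1).
\label{basic}
\end{equation}

Since $P$ is self-adjoint, $(e_t,Pd_t)=(d_{t+1},Pd_t)-(d_t,Pd_{t-1})$, which
telescopes. Also $2e_td_{t+1}=e_t^2+d_{t+1}^2-d_{t-1}^2$. Multiplying
Eq.~(\ref{Pd}) by $e_t$ and summing, we find
\begin{equation}
\langle e^2\rangle=-2\eta\langle sde\rangle+O(1),\qquad
\langle e^2\rangle\le64\eta^2S+O(1).
\label{e}
\end{equation}
The second relation follows from the first because
$|2\eta sde|\le e^2/2+32\eta^2d^2$.

Next we use a discrete Gagliardo--Nirenberg argument in time. Summation by
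parts gives
\[
\langle d^4\rangle=\langle y_t(d_{t-1}^3-d_{t+1}^3)\rangle+O(1)
\le3\langle|e_t|(d_{t-1}^2+d_{t+1}^2)\rangle+O(1).
\]
As $3|e|d^2\le d^4/4+9e^2$, we get
$\langle d^4\rangle\le36\langle e^2\rangle+O(1)$. Using also
$|d|^3\le24\eta d^2+d^4/(96\eta)$, we obtain
\begin{equation}
\langle d^4\rangle\le2304\,\eta^2S+O(1),\qquad
\langle|d|^3\rangle\le48\,\eta S+O(1).
\label{d4}
\end{equation}

Finally, multiply Eq.~(\ref{Ps}) by $d_t$ and sum. The terms $(d_t,Ps_t)$,
$d_ty_t$ and $d_t$ all telescope, and
\[
d_t(y_{t+1}^2+y_{t-1}^2)=\tfrac23(y_{t+1}^3-y_{t-1}^3)+\tfrac13d_t^3 .
\]
Thus $\langle d_td_{t+1}\rangle=-\eta\langle d^3\rangle/3+O(1)$, and
\begin{equation}
|\langle d_td_{t+1}\rangle|\le\tfrac43\eta S+O(1).
\label{dd}
\end{equation}

\subsection{Excursions of individual nodes}

At each node the pair $Z_t=(A_t,B_t)$ lies in the square
$|A|+|B|\le1+\alpha$. The corner $Z^0=(-1-\alpha,0)$ corresponds to
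$x_t=x_{t+1}=0$. Write Eq.~(\ref{y}) for $y_t$ and $y_{t+1}$ and substitute
$y_{t-1}^2=y_{t+1}^2-s_td_t$. This gives the exact relation
\begin{equation}
\epsilon\,(Z_t-PZ_{t-1})=\eta\left[F(Z_t)+\tfrac12s_td_t\,(1,1)\right],
\label{Z}
\end{equation}
where the vector field $F$ has the components
\[
F_1=c-A-A^2-B^2=(\alpha-A)(A+1+\alpha)-B^2,\qquad F_2=(2A-1)B .
\]
Introduce the convex function $\Psi=\max(0,\psi_1,\psi_2,\psi_3)$, with
\[
\psi_1=\left(A-\tfrac14\right)^2+\tfrac12B^2-\tfrac12c,\qquad
\psi_2=\tfrac12(1-A)^2-\tfrac9{20},\qquad \psi_3=A-\tfrac{101}{100},
\]
and let $\Omega$ be the part of the square where $\Psi>0$. We need two
properties. Both hold on the closed range $3\le\mu\le4$.

\noindent(i) {\it Location of $\Omega$.} Outside $\Omega$, the conditions
$\psi_2,\psi_3\le0$ give $0.05\le A\le1.01$, that is
\begin{equation}
|A-0.53|\le0.48 .
\label{strip}
\end{equation}
The condition $\psi_1\le0$ and the Cauchy--Schwarz inequality give
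$A+B\le\frac14+\sqrt{3c/2}$. This is less than $1+\alpha$, since
$(\alpha+\frac34)^2-\frac32c=\frac9{16}-\frac12\alpha^2\ge\frac1{16}$.
As $y_t=A_t+B_t$, there is a $\delta_0\in(0,\frac13]$ such that
$x_t>1-\delta_0$ implies $Z_t\in\Omega$.

\noindent(ii) {\it If $\psi_j(Z)=\Psi(Z)$ at a point $Z\ne Z^0$ of the square,
then $\nabla\psi_j\cdot F<0$ there.} For $j=3$ we have $A>\alpha$, so $F_1<0$.
For $j=2$ we use the identity
\[
F_1=\tfrac1{40}+2(\psi_2-\psi_1).
\]
It gives $F_1>0$. Hence $A<\alpha\le1$ and
$\nabla\psi_2\cdot F=-(1-A)F_1<0$. For $j=1$ put $w=A-\frac14$. Then
\[
\nabla\psi_1\cdot F=2w(\alpha-A)(A+1+\alpha)-\tfrac12B^2 .
\]
If $w<0$ this is negative except at $Z^0$. If $w\ge0$ we use $\psi_1\ge0$,
that is $B^2/2\ge c/2-w^2$, to get
\[
\nabla\psi_1\cdot F\le-p_c(w),\qquad
p_c(w)=2w^3+2w^2-\left(2c-\tfrac58\right)w+\tfrac12c .
\]
Here $p_c=(1-\frac c2)p_0+\frac c2p_2$ with $0<c\le2$. For $w\ge0$ we have
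$p_0\ge0$ and $p_2=2(w-\frac12)^2(w+2)+\frac18w>0$. This proves (ii).

For $Z_t\in\Omega$ let $\gamma_t$ be the gradient of a $\psi_j$ attaining the
maximum, and otherwise let $\gamma_t=0$. In both cases $\gamma_t$ is a
subgradient of $\Psi$ at $Z_t$. Put $D_t=-\gamma_t\cdot F(Z_t)$. By (ii) and
$F(Z^0)=0$ we have $D_t\ge0$. By compactness in $(\mu,Z)$, for every $\xi>0$
there is an $\omega(\xi)>0$, depending only on $\xi$, such that
\begin{equation}
D_t\ge\omega(\xi)\quad\text{if } Z_t\in\Omega
\text{ and }\max(x_t,x_{t+1})\ge\xi .
\label{omega}
\end{equation}

The rows of $P$ are probability vectors, so convexity gives
\[
\Psi(Z_t)-P\Psi(Z_{t-1})\le\Psi(Z_t)-\Psi(PZ_{t-1})
\le\gamma_t\cdot(Z_t-PZ_{t-1}).
\]
The left side sums to $O(1)$. Insert Eq.~(\ref{Z}) and cancel $\eta/\epsilon$.
Since $\gamma_t$ and $s_t$ are bounded by absolute constants,
\begin{equation}
\langle D\rangle\le K_0\Lambda+O(1),\qquad\text{where}\quad
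\Lambda=\langle|d_t|\,{\bf 1}(Z_t\in\Omega)\rangle .
\label{DL}
\end{equation}

The corner $Z^0$, where $D$ vanishes, needs a separate estimate. For
$0<\delta\le\delta_0$ let $\Phi(x)=\max(2\delta-x,0)$. By convexity
$\Phi(x_{t+1})\le\eta\Phi(f(x_t))+\epsilon P\Phi(x_t)$, so that
\[
\langle\Phi(x)-\Phi(f(x))\rangle\le O(1).
\]
We have $f(x)\ge2x$ for $x\le\frac13$, and $f\ge2\delta$ on
$[\delta,1-\delta]$. The summand is therefore at least $x$ for $x\le\delta$, at
least $0$ for $\delta<x\le1-\delta$, and at least $-2\delta$ otherwise.
With (i) and Eq.~(\ref{omega}),
\begin{equation}
\langle x\,{\bf 1}(x\le\delta)\rangle
\le2\delta\langle{\bf 1}(x>1-\delta)\rangle+O(1)
\le\frac{2\delta}{\omega(1/2)}\langle D\rangle+O(1).
\label{corner}
\end{equation}

Now take $0<\delta'\le\delta$ and divide the terms of $\Lambda$ into three
groups.
\begin{enumerate}
\item If $|d_t|>\delta'$, then $|d_t|\le d_t^4/\delta'^3$.
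\item If $|d_t|\le\delta'$ and $x_{t+1}\ge\delta/2$, then
$|d_t|\le\delta'D_t/\omega(\delta/2)$.
\item In the remaining case $x_{t-1},x_{t+1}\le\delta$ and
$|d_t|\le4(x_{t-1}+x_{t+1})$, so Eq.~(\ref{corner}) applies.
\end{enumerate}
Adding the three contributions,
\[
\Lambda\le\frac{\langle d^4\rangle}{\delta'^3}
+\left[\frac{\delta'}{\omega(\delta/2)}+\frac{16\delta}{\omega(1/2)}\right]
\langle D\rangle+O(1).
\]
Choose first $\delta$ and then $\delta'$ so that the square bracket is at most
$1/(2K_0)$. Equations~(\ref{DL}) and~(\ref{d4}) then give
\begin{equation}
\Lambda\le2\langle d^4\rangle/\delta'^3+O(1)\le K_1\eta^2S+O(1).
\label{exc}
\end{equation}

\subsection{Convergence of all orbits}

In Eq.~(\ref{basic}) substitute the identity
\[
2s_t=4(A_t-0.53)+2.12+(d_{t+1}-d_t)+(s_t-s_{t+1}).
\]
Up to terms $O(1)$, the four contributions obey
\begin{align*}
4\langle(A_t-0.53)d_td_{t+1}\rangle&\ge-1.92\,S-41\Lambda,\\
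2.12\langle d_td_{t+1}\rangle&\ge-3\eta S,\\
\langle(d_{t+1}-d_t)d_td_{t+1}\rangle&\ge-2\langle|d|^3\rangle\ge-96\eta S,\\
\langle(s_t-s_{t+1})d_td_{t+1}\rangle&=\langle sde\rangle\ge-32\eta S .
\end{align*}
The first line uses Eq.~(\ref{strip}) outside $\Omega$, and $|A_t|\le2$,
$|d_{t+1}|\le4$ inside. The other lines use Eqs.~(\ref{dd}), (\ref{d4})
and~(\ref{e}) respectively. With Eq.~(\ref{exc}) we arrive at
\begin{equation}
\left(0.08-132\,\eta-41K_1\eta^2\right)S\le O(1).
\label{final}
\end{equation}
The coefficient involves neither the network nor $\mu$. Choose
$\epsilon_0\in(\frac12,1)$ so that it is positive for $\epsilon>\epsilon_0$.
Then $S$ is bounded, and $y_{t+2}-y_t\to0$.

Every accumulation point $u$ of the sequence $y_{2t}$ therefore solves
\[
v=\eta(c-u^2)+\epsilon Pu,\qquad u=\eta(c-v^2)+\epsilon Pv
\]
for some $v$. These equations express each $u_i^2$ and $v_i^2$ as an affine
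function. Modulo the equations, every polynomial thus reduces to a combination
of the $4^N$ square-free monomials, so there are only finitely many solutions.
A bounded sequence whose increments tend to zero and which has finitely many
accumulation points converges. This proves (a).

\section{Mechanism of cluster formation}

\subsection{Onset of clusters}

An orbit $y_t=a+(-1)^tb$ of period one or two satisfies
\begin{align}
\epsilon(1-P)a&=\eta\left[(\alpha-a)(a+1+\alpha)-b^2\right], \label{a}\\
(1+P)b&=qb,\qquad q_i=\eta(2a_i-1)/\epsilon, \label{b}
\end{align}
with $|b_i|\le a_i+1+\alpha$.

At a maximum of $a$ the left side of Eq.~(\ref{a}) is nonnegative, so
$a\le\alpha$. If $a_i=\alpha$ at some node, then $b_i=0$ and all neighbours
have $a_j=\alpha$. By connectedness the orbit is then $x^*$.

At a minimum of $a$ we have
$(\alpha-a_i)(a_i+1+\alpha)\le b_i^2\le(a_i+1+\alpha)^2$. If
$a_i=-1-\alpha$, this value spreads to the neighbours in the same way and
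$x\equiv0$. Otherwise $a_i\ge-\frac12$, and $a_i\ge\alpha$ if $b=0$.

Thus the only fixed points are $0$ and $x^*$, and on an orbit of minimal period
two
\begin{equation}
-\tfrac12\le a_i<\alpha,\qquad q_i<\theta\qquad\text{for all } i.
\label{range}
\end{equation}
Equation~(\ref{b}) now gives
\begin{equation}
(b,(1+P)b)<\theta\,(b,b),
\label{ray}
\end{equation}
so such an orbit requires $\nu_1<\theta$. A nonzero orbit cannot converge to
$0$: it stays nonzero, and $\sum_ik_ix_i$ increases whenever all
$x_i\le\frac13$. Together with (a), this proves the first half of (b).

The Jacobian at $x^*$ is self-adjoint, with eigenvalues
$-1+\epsilon(\nu_j-\theta)$. If $\nu_1<\theta$ it has a nontrivial expanding
subspace. Consider two orbits in a small ball around $x^*$. If the expanding
component of their difference exceeds the complementary component, it continues
to do so and grows exponentially. The points that remain in the ball for all
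time therefore lie on a Lipschitz graph of positive codimension, which has
measure zero.

The Jacobian determinant of Eq.~(\ref{y}) is a polynomial with leading term
$\prod_i(-2\eta y_i)$, so it is nonzero almost everywhere. Hence preimages of
null sets are null, and the basin of $x^*$ has measure zero. This completes (b).
The eigenvalue condition itself is the usual linear one \cite{AFS}; the new
point is that it decides the global dynamics.

\subsection{Intra-cluster and inter-cluster couplings}

For $\epsilon>1/2$ we have $\theta<1$. The first property in (c) follows from
Eqs.~(\ref{b}) and~(\ref{range}). The second follows from Eqs.~(\ref{form})
and~(\ref{ray}), because $(b_i+b_j)^2\ge b_i^2+b_j^2$ on an intra-cluster
coupling.

For the third we use a nodal domain argument. Consider a tree with at least
one intra-cluster coupling. Keep only the oscillating nodes and the
inter-cluster couplings, and call the connected components domains. A tree has
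no cycles, so every intra-cluster coupling joins two different domains.

Take a domain of $n$ nodes. Let $u$ equal $b$ on it and zero elsewhere, and
rescale both so that $\max|u_i|=1$. Put
\[
E=(u,(1+P)u)=\sum_{\{i,j\}}(|u_i|-|u_j|)^2 .
\]
Couplings leaving the domain have $b_ib_j\ge0$, and $n-1$ couplings lie inside
it. Hence
\[
E\le(u,(1+P)b)<\theta\,(u,u)\le\theta\,[2(n-1)+E].
\]
A path of at most $n$ couplings leads from the maximum of $|u|$ to a node
outside the domain, so $E\ge1/n$ by the Cauchy--Schwarz inequality. It follows
that
\begin{equation}
n(n-1)>\frac{1-\theta}{2\theta}.
\label{size}
\end{equation}
If the domains have sizes $n_1,\dots,n_\ell$, there are $\sum_j(n_j-1)$
inter-cluster couplings and at most $\ell-1$ intra-cluster couplings. The
intra-cluster fraction is thus less than $1/\min_jn_j$, which proves (c).
For $\mu=4$ and $\epsilon=0.9$, the values in Fig.~1(d) of Ref.~\cite{AJ},
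Eq.~(\ref{size}) gives $n\ge3$ and a fraction below $1/3$.

\subsection{Ideal driven clusters}

On a bipartite network let $\beta_i=b_i$ on one side and $\beta_i=-b_i$ on the
other. This change of sign turns $1+P$ into $1-P$, so that $(1-P-q)\beta=0$.
If $\nu_2\ge\theta$, Eq.~(\ref{range}) and the min-max principle show that the
second eigenvalue of $1-P-q$ is positive. Zero is then the lowest eigenvalue.
By the Perron--Frobenius theorem all $\beta_i$ are nonzero and have one sign.

We now use the multipliers of Volterra's Lyapunov function for predator--prey
systems. Let $\beta_*^2=c-\frac34>0$. The square bracket in Eq.~(\ref{a}) equals
$\beta_*^2-\beta^2-(a-\frac12)(a+\frac32)$. Take the inner product of
Eq.~(\ref{a}) with $a-\frac12$, take that of
$\epsilon(1-P)\beta=\eta(2a-1)\beta$ with $\frac12(\beta-\beta_*^2/\beta)$, and
add. By Eq.~(\ref{form}),
\[
\epsilon\sum_{\{i,j\}}\left[(a_i-a_j)^2+\tfrac12(\beta_i-\beta_j)^2
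\left(1+\frac{\beta_*^2}{\beta_i\beta_j}\right)\right]
=-\eta\sum_ik_i\left(a_i-\tfrac12\right)^2\left(a_i+\tfrac32\right).
\]
The left side is nonnegative, and $a_i\ge-\frac12$. Hence $a\equiv\frac12$, and
Eq.~(\ref{a}) gives $\beta^2\equiv\beta_*^2$. This is the orbit~(\ref{ideal}).
It is the only orbit of minimal period two, so (d) follows from (b).

\subsection{Role of the assumptions}

Three examples with $\mu=4$ show that the assumptions cannot be dropped. We use
the fact that for two nodes the orbit~(\ref{ideal}) has multipliers
$(\epsilon\pm2i\eta)^2$ \cite{JAH}. It is attracting for $\epsilon>3/5$ and
repelling for $\epsilon<3/5$.

\noindent(i) {\it Strong coupling.} For two nodes and $1/2<\epsilon<3/5$, the
only orbits of period one or two are $0$, $x^*$ and the orbit~(\ref{ideal}).
All three have basins of measure zero. Hence (a) requires $\epsilon_0\ge3/5$.

\noindent(ii) {\it Undirected couplings.} On a directed ring where node $i$
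receives input from node $i+1$, any point $\xi$ of period $N$ of $f$ gives the
solution $x_i(t)=f^{i+t}(\xi)$. So (a) fails on directed networks for every
$\epsilon$.

\noindent(iii) {\it The condition on $\nu_2$.} Fix $\epsilon>3/5$ and join two
hubs, each carrying $n$ leaves. The states with equal leaves at each hub obey a
four dimensional map that depends smoothly on $1/(n+1)$. As $n\to\infty$ it
becomes a product of two copies of the two node system. The attracting orbit
with the hubs in phase therefore persists for large $n$. The multipliers for
differences between leaves tend to $-4\eta^2$, so the orbit is attracting in the
full network. On this tree an open set of initial conditions forms clusters that
are not ideal.

\section{Nonlinear stability analysis}
\label{nonlin}

We turn to (e), with $\mu=4$ and $g=f$. On side $j=1,2$ let $X_j$ and $v_j$ be
the mean and variance of $x$ with the weights $k_i/N_c$. With $h(X)=X(1-X)$,
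define
\[
I=I_1+I_2,\qquad I_j=v_j/h(X_j),
\]
where $I_j=0$ if $v_j=0$. This is a $\chi^2$ divergence, and the averaging
estimate below is a form of the data processing inequality for it.

Let $\Delta$ be the largest deviation of a node from the mean of its side, and
let $R=\sqrt{N_c}$. The mean absolute deviation on side $j$ is at most
$2\min(X_j,1-X_j)\le4h(X_j)$. Therefore
\begin{equation}
\Delta^2/R^2\le I\le8\Delta .
\label{equiv}
\end{equation}

\subsection{A single time step}

First apply the local map. On side $j$ let $z=2x-1$ have mean $m_j$ and standard
deviation $r_j$. Then $I_j=r_j^2/(1-m_j^2)\ge r_j^2$ and $|z_i-m_j|\le Rr_j$.
The mean $U_j$ and variance $\tilde v_j$ of $f(x)=1-z^2$ satisfy
\[
U_j=1-m_j^2-r_j^2,\qquad \sqrt{\tilde v_j}\le r_j(2|m_j|+Rr_j).
\]
For $0<I_j<1$, the quantity $\tilde I_j=\tilde v_j/h(U_j)$ thus obeys
\begin{equation}
\tilde I_j\le\frac{I_j}{1-I_j}\,\frac{(2|m_j|+Rr_j)^2}{m_j^2+r_j^2},
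\label{fstep}
\end{equation}
and it vanishes if $I_j=0$.

Next apply $\eta+\epsilon P$, and denote the new values by primes. On vectors
with zero mean on both sides, $P$ has norm $\sigma$. Since $h$ is concave,
\begin{equation}
\begin{gathered}
X_1'=\eta U_1+\epsilon U_2,\qquad h(X_1')\ge\eta h(U_1)+\epsilon h(U_2),\\
\sqrt{v_1'}\le\eta\sqrt{\tilde v_1}+\epsilon\sigma\sqrt{\tilde v_2},
\end{gathered}
\label{mix}
\end{equation}
and likewise with the sides exchanged. The Cauchy--Schwarz inequality gives
$I_1'\le\eta\tilde I_1+\epsilon\sigma^2\tilde I_2$. Adding the two sides,
\begin{equation}
I'\le\kappa\,(\tilde I_1+\tilde I_2),\qquad \kappa=\eta+\epsilon\sigma^2 .
\label{kappa}
\end{equation}
Condition~(\ref{crit}) says that $4\kappa<1$.

\subsection{Passages near the critical point}

For small $I$ the factor multiplying $I_j$ in Eq.~(\ref{fstep}) is close to
four, unless side $j$ is near the critical point $x=1/2$. We show that these
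passages do not spoil the decay.

Fix constants in the following order:
\begin{enumerate}
\item $\lambda_0$ and $\lambda$ with $4\kappa<\lambda_0<\lambda<1$;
\item $L$ with $\kappa(2+R/L)^2<\lambda_0$;
\item $\Gamma=2(4+R^2)$ and an integer $n\ge2$ with
$(\Gamma/\lambda)^{1/n}\le\lambda^{-1/2}$;
\item $\rho\in(0,\frac14]$ with $4^n\rho^2\le\frac14$.
\end{enumerate}
Let $I\le I_*$, where $I_*$ is small enough in terms of these constants and
$\epsilon$. In particular $Lr_j<\rho$ and $Rr_j<\rho$. One of three cases then
occurs.

\noindent(i) $|m_j|\ge Lr_j$ on both sides. Equations~(\ref{fstep})
and~(\ref{kappa}) give $I'\le\lambda_0I$.

\noindent(ii) $|m_1|<Lr_1$ and $|m_2|\ge\rho$, or the same with the sides
exchanged. Then $\sqrt{\tilde v_1}\le(2L+R)I$, $U_1\ge\frac12$ and
$1-U_2\ge\rho^2$. Both $h(X_j')$ are therefore at least
$\frac12\min(\eta,\epsilon)^2\rho^2$. Separate the contributions of
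$\tilde v_1$ and $\tilde v_2$ in Eq.~(\ref{mix}) by the triangle inequality, and
treat side 2 as in case (i). For small $I_*$ this gives
\[
\sqrt{I'}\le\sqrt{\kappa\tilde I_2}+{\rm const}\cdot I
\le\sqrt{\lambda_0I}+{\rm const}\cdot I\le\sqrt{\lambda I}.
\]

\noindent(iii) $|m_1|,|m_2|<\rho$. The last fraction in Eq.~(\ref{fstep}) is at
most $4+R^2$, so $I'\le\Gamma I$. If this case occurs at time $t$, all
$|z_i|\le2\rho$. Hence all $x_i(t+1)\ge1-4\rho^2$, and all
$x_i(t+l)\le4^l\rho^2$ for $l\ge2$. So $|m_j|\ge\frac12$ during the next $n$
steps, and case (iii) cannot recur in that time.

At most $1+t/n$ of the first $t$ steps are thus of type (iii). If
$I(0)\le\lambda I_*/\Gamma$, induction gives
\[
I(t)\le\lambda^t(\Gamma/\lambda)^{1+t/n}I(0)
\le(\Gamma/\lambda)\,\lambda^{t/2}I(0)\le I_* .
\]
By Eq.~(\ref{equiv}), $M$ is Lyapunov stable and attracts a full neighbourhood
in the cube exponentially. We have assumed nothing about the motion within $M$,
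which may be chaotic.

For the converse, the fixed point $x_i=3/4$ lies in $M$ and has the transverse
eigenvalue $-2(\eta+\epsilon\sigma)$. This is below $-1$ when
$\epsilon<1/[2(1-\sigma)]$. The local unstable manifold of the fixed point then
contains points outside $M$. These have preimages arbitrarily close to $M$, so
$M$ is not Lyapunov stable. For $\sigma\ge1/2$ this happens at every
$\epsilon<1$, while for $\sigma<1/2$ the right side of Eq.~(\ref{crit}) is less
than one. This proves (e).

\subsection{Sparse networks}

For every $k\ge3$ there are arbitrarily large connected $k$-regular bipartite
networks with $\sigma\le2\sqrt{k-1}/k$ \cite{MSS}. Conversely, all $k$-regular
networks have $\sigma\ge2\sqrt{k-1}/k-o(1)$ as $N\to\infty$ \cite{Nilli}. This
number is below $1/2$ for $k\ge15$ and above $1/2$ for $2\le k\le14$. Hence
arbitrarily large $k$-regular bipartite networks with $\epsilon_b<1$ exist
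exactly when $k\ge15$.

For comparison, the usual contraction argument based on $|f'|\le4$ gives global
attraction when $4(\eta+\epsilon\sigma)<1$. That requires $\sigma<1/4$, and so
$k\ge63$ on large regular networks.

\section{Conclusion and Discussion}

We have shown that strong linear coupling reduces logistic maps to period one
or two on every undirected network, above a threshold common to all networks.
Typical orbits form two driven clusters exactly when $\nu_1<\theta$. On a
bipartite network these clusters are ideal when $\nu_2\ge\theta$.

For nonlinear coupling at $\mu=4$, the strong coupling stability known for
complete bipartite networks extends precisely to the bipartite networks with
$\sigma<1/2$. These include networks whose number of couplings is of order $N$.

Some questions remain open. We have not evaluated $\epsilon_0$, and the value
supplied by Eq.~(\ref{final}) is very close to one. Thus at $\epsilon=0.9$ we
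prove the structure of the period two orbits, but not that every orbit
converges. It would be interesting to know whether the lower bound $3/5$ for
$\epsilon_0$ is attained. For nonlinear coupling we locate the least
$\epsilon_b$ only between $1/[2(1-\sigma)]$ and $3/[4(1-\sigma^2)]$. The
floating nodes observed at intermediate couplings lie outside our analysis.

\end{document}
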